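# A short proof of the Blekherman–Raymond theorem on walk inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blekherman and Raymond determined all pure binomial inequalities between the numbers of walks in a graph, by computing the tropicalization of the number profile of paths. We give a short, self-contained proof. The hardest inequality follows from one telescoping product, and completeness follows from one construction in which the weight of a walk depends only on its length and its two ends. The proof also describes the cone without auxiliary variables and realizes every point of it up to a bounded error.

## 1. Introduction

Graphs are finite and simple and have at least one edge. Logarithms are to base 2. Let $Q_a=Q_a(G)$ be the number of walks with $a$ **vertices** in $G$, that is, the number of homomorphisms from the $a$-vertex path to $G$. Fix $N\ge2$ and put

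$$S=\{(\log Q_1(G),\dots,\log Q_N(G)) : G\text{ a graph}\}.$$

Let $S^\circ$ be the subset coming from graphs without isolated vertices. A *pure binomial inequality* $\prod Q_a^{\alpha_a}\ge\prod Q_a^{\gamma_a}$ is a homogeneous linear inequality on $S$. The *tropicalization* of the path profile is $\lim_{t\to\infty}S/t$.

Let $C\subseteq\mathbb R^{2N}$ be the cone defined by all instances of the following inequalities whose indices lie in $\{1,\dots,2N\}$:

$$
\begin{array}{lll}
(1)& x_{b-1}+x_{b+1}\ge 2x_b & b\text{ even},\\
(2)& x_{b-2}+x_{b+2}\ge 2x_b & b\text{ odd},\\
(3)& x_b\ge x_{b-1} & b\ge4\text{ even},\\
(4)& x_b+x_c\ge x_{b+c} & b,c\text{ even},\\
(5)& 2x_a+(b-a)x_{b+2}\ge (b-a+2)x_b\quad & a<b,\ a\text{ odd},\ b\text{ even},\\
(6)& x_c\ge \tfrac c2\,(x_{c-1}-x_{c-3}) & c\text{ even},\\
(7)& x_2+x_5\ge 2x_3, &\\
(8)& 2x_2+(b-1)x_{b+2}\ge(b+1)x_b & b\ge4\text{ even},\\
(9)& x_3\ge x_2. &
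\end{array}
$$

Let $C^\circ\subseteq\mathbb R^{2N}$ be defined by (1)–(6) and $x_1\le x_2$. Let $\pi$ be the projection onto the first $N$ coordinates.

**Theorem 1** (Blekherman–Raymond [2, Theorems 1.3 and 1.6]). *The tropicalization of the path profile is $\pi(C)$. A pure binomial inequality in $Q_1,\dots,Q_N$ holds for all graphs if and only if its logarithmic form is a nonnegative combination of the inequalities defining $C$. The same holds for graphs without isolated vertices, with $C^\circ$ in place of $C$.*

Section 6 matches this statement with the notation of [2] and records some misprints there.

### Previous work

Inequalities (1) and (2) are due to Dress and Gutman [4]. The case $a=1$ of (5) is the Erdős–Simonovits conjecture [5], which extends the Blakley–Roy inequality [1]. Sağlam [7] proved it by an information-theoretic argument, in a matrix form that also implies (5). A simpler proof was given in [3], using the entropy linear program of Kopparty and Rossman [6].

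The only proof of the full theorem that I know is the one in [2]. It obtains (5) and (6) from the Kopparty–Rossman theorem. For completeness, it derives five auxiliary families of inequalities and analyses an almost symmetric blow-up of a path case by case. It then enlarges the resulting family of rays in stages, and decomposes each point of $\pi(C)$ separately at odd and even coordinates.

Recently Wilson [8] gave a shorter argument, and an explicit majorization criterion, for inequalities whose two sides have the same number of factors and the same total length. His result does not cover the general case.

### What is new

The proof below uses nothing beyond the Cauchy–Schwarz and Jensen inequalities, the spectral theorem and Farkas' lemma. There are two main simplifications.

* **Validity.** Inequality (5) comes from a telescoping product, and (6) from a two-line eigenvalue bound. Neither entropy nor the Kopparty–Rossman theorem is needed.
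* **Completeness.** A single formula, (13), gives all the required graphs, and their walk counts telescope.

From [2] I keep the plan of matching one coordinate at a time along a line of maximal slope, using blow-ups of paths as in [6]. Without its truncation, (13) is a reparametrization of the first half of the weights in [2, Definition 5.7]. The truncation removes the need to reflect the path, and with it the case analysis and the intermediate families of rays.

The proof gives a stronger statement. Put $x_0=0$ and

$$s(a,b)=\frac{x_b-x_a}{b-a},\qquad \tilde x=(\min\{x_1,x_2\},\,x_2,\,x_3,\dots).$$

Let $K\subseteq\mathbb R^N$ be the cone of vectors with $x_1\le\dots\le x_N$ such that, whenever $1\le a<l\le N$ and $a$ is odd,

$$
\begin{array}{ll}
x_c\ge c\,s(a,l) & \text{for } 1\le c\le N,\\
x_c-x_l\ge (c-l)\,s(a,l) & \text{for odd } c \text{ with } l<c\le N,\\
x_b+x_c-x_l\ge (b+c-l)\,s(a,l)\quad & \text{if } l,b,c \text{ are even},\ 0\le b,c\le N,\ b+c\ge l.
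\end{array}
$$

**Theorem 2.**

*(a) We have $S\subseteq\pi(C)$, and every point of $\pi(C)$ is within distance $4N$ of $S$ in the maximum norm. The same holds for $S^\circ$ and $\pi(C^\circ)$.*

*(b) We have $\pi(C^\circ)=K$ and $\pi(C)=\{x\in\mathbb R^N:\tilde x\in K\}$.*

Part (b) describes the tropicalization by explicit inequalities in at most four variables each. In [2] only the lifted description is given.

## 2. The inequalities hold

**Lemma 3.** *If $G$ has no isolated vertices, then $(\log Q_1,\dots,\log Q_{2N})\in C^\circ$.*

*Proof.* Every walk can be extended, and a walk with $b+c$ vertices can be cut in two. So $Q_b\le Q_{b+1}$ and $Q_{b+c}\le Q_bQ_c$ for all $b,c\ge1$. This gives (3), (4) and $x_1\le x_2$.

Let $A$ be the adjacency matrix and put $f_i=A^{i-1}\mathbf 1$. Thus $f_i(v)>0$ counts the walks with $i$ vertices that start at $v$. We have

$$\sum_v f_i(v)f_j(v)=Q_{i+j-1},\qquad \sum_{u,v}A_{uv}f_i(u)f_j(v)=Q_{i+j}.\tag{10}$$

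By Cauchy–Schwarz, $Q_{i+j-1}^2\le Q_{2i-1}Q_{2j-1}$. This gives (1) and (2).

Let $\lambda$ be the spectral radius of $A$. For odd $a=2i-1$ we have $Q_{a+2}=\|Af_i\|^2\le\lambda^2Q_a$. For even $c$ we have $\lambda^c\le\operatorname{tr}A^c\le Q_c$, since a closed walk with $c$ edges is determined by its first $c$ vertices. Hence

$$(Q_{a+2}/Q_a)^{c/2}\le Q_c\qquad(a\text{ odd},\ c\text{ even}).\tag{11}$$

Taking $a=c-3$ gives (6).

For (5), let $(X_1,\dots,X_b)$ be chosen uniformly among all walks with $b$ vertices. Then

$$\Pr(X_i=v)=\frac{f_i(v)f_{b+1-i}(v)}{Q_b},\qquad \Pr(X_i=u,\,X_{i+1}=v)=\frac{A_{uv}f_i(u)f_{b-i}(v)}{Q_b}.$$

Put $R_i=f_i(X_i)/f_{b+1-i}(X_i)$. Write $a=2k-1$ and $k'=b+1-k$, so that $k'-k=b-a$. Cancelling factors and using (10), we get

$$\mathbb E R_k=\mathbb E\frac1{R_{k'}}=\frac{\sum_vf_k(v)^2}{Q_b}=\frac{Q_a}{Q_b},\qquad 
\mathbb E\frac{R_{i+1}}{R_i}=\frac{\sum_{u,v}A_{uv}f_{b+1-i}(u)f_{i+1}(v)}{Q_b}=\frac{Q_{b+2}}{Q_b}.$$

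Now

$$R_k\cdot\frac{R_{k+1}}{R_k}\cdots\frac{R_{k'}}{R_{k'-1}}\cdot\frac1{R_{k'}}=1.$$

If positive random variables $Y_j$ have product $1$, then $\sum_j\log\mathbb EY_j\ge\sum_j\mathbb E\log Y_j=0$ by Jensen's inequality. Therefore $(Q_a/Q_b)^2(Q_{b+2}/Q_b)^{b-a}\ge1$, which is (5). ∎

## 3. Subtracting a line

Given $x$ and an index $2\le l\le N$, define

$$\sigma=\max\{s(a,l): a<l,\ a\text{ odd}\},\qquad e_c=x_c-c\sigma .$$

In the definition of $K$, the slope $s(a,l)$ always has a nonnegative coefficient, so only the largest slope $\sigma$ matters. Also, $e_c\ge e_l$ for odd $c\le l$ by the choice of $\sigma$. Hence a nondecreasing $x\in\mathbb R^N$ lies in $K$ if and only if the following hold for every $l$:

* **(K1)** $e_c\ge0$ for $1\le c\le N$.
* **(K2)** $e_c\ge e_l$ for all odd $c\le N$.
* **(K3)** If $l$ is even, then $e_b+e_c\ge e_l$ for all even $b,c\in[0,N]$ with $b+c\ge l$.

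**Lemma 4.** $\pi(C^\circ)\subseteq K$.

*Proof.* Let $x\in C^\circ$. For even $b$ we have $x_b\ge x_{b-1}$, and then (1) gives $x_{b+1}\ge x_b$ if $b<2N$. So $x$ is nondecreasing.

Next we claim that, for odd $a$ and $a<b\le c\le 2N$,

$$s(a,b)\le s(a,c)\qquad\text{if $c$ is odd or $b$ is even.}\tag{12}$$

Consider the piecewise linear function that interpolates $x$ at the odd indices. It is convex by (2), and it is at least $x$ at the even indices by (1). This proves (12) for odd $c$. For even $b$, inequality (5) says exactly that $s(a,b)\le s(a,b+2)$, and iterating proves the remaining case.

Fix $l$, and choose an odd $a<l$ with $\sigma=s(a,l)$, so that $e_a=e_l$. By (12),

$$e_c\ge e_l\qquad\text{for } l\le c\le2N,\text{ if $c$ is odd or $l$ is even.}$$

This proves (K2). With (4) it proves (K3), because $e_b+e_c\ge e_{b+c}\ge e_l$.

For (K1), we first show that $e_c\ge0$ for even $c\in[l,2N]$.

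* If $l$ is even, then $2e_l\ge e_{2l}\ge e_l$. So $e_c\ge e_l\ge0$.
* If $l$ is odd, then (2) and (6) give $\sigma=s(l-2,l)\le s(c-3,c-1)\le x_c/c$.

For even $c<l$ we have $2e_c\ge e_{2c}$ by (4). By downward induction, $e_c\ge0$ for all even $c$.

It follows that $e_l\ge0$ for odd $l$ too, since then $2e_l=e_{l-2}+e_l\ge2e_{l-1}$ by (1). Now (K2) gives $e_c\ge0$ for all odd $c\le N$. ∎

## 4. The construction

A *route* is a sequence $i_1,\dots,i_a$ in $\{1,\dots,N\}$ whose consecutive terms differ by exactly $1$. Given real numbers $g_1,\dots,g_N$, put

$$m_a=\max\{g_{i_1}+g_{i_a}: i_1,\dots,i_a\text{ is a route}\}.$$

Call $g$ *$\sigma$-admissible* if $g_i+g_j\ge0$ and $|g_i-g_j|\le\sigma$ whenever $|i-j|=1$.

**Lemma 5.** *If $g$ is $\sigma$-admissible, then some graph $G$ without isolated vertices satisfies*

$$-N\le\log Q_a(G)-(a\sigma+m_a)\le 3N\qquad(1\le a\le N).$$

*Proof.* Admissibility says that $0\le g_i+g_j\le\sigma+2g_j$ whenever $|i-j|=1$. Take disjoint layers $V_1,\dots,V_N$, where $V_i$ is a copy of the set of binary strings of length $\lfloor\sigma+2g_i\rfloor$. For $|i-j|=1$, join $u\in V_i$ to $v\in V_j$ if their first $\lfloor g_i+g_j\rfloor$ bits agree.

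Each vertex of $V_i$ then has exactly $2^{\lfloor\sigma+2g_j\rfloor-\lfloor g_i+g_j\rfloor}\ge1$ neighbours in $V_j$. So the number of walks whose layers follow a given route $i_1,\dots,i_a$ has logarithm

$$\sum_{r=1}^a\lfloor\sigma+2g_{i_r}\rfloor-\sum_{r=1}^{a-1}\lfloor g_{i_r}+g_{i_{r+1}}\rfloor .$$

Without the floors, this telescopes to $a\sigma+g_{i_1}+g_{i_a}$. The floors change it by at most $N$, and there are at most $N2^{N-1}\le2^{2N}$ routes with $a$ terms. ∎

**Lemma 6.** *Let $x\in K$ and $2\le l\le N$, and define $\sigma$ and $e$ as in Section 3. There is a $\sigma$-admissible $g$ such that $m_a\le e_a$ for $1\le a\le N$, and $m_1=m_l=e_l$.*

*Proof.* Put $\beta=e_l$. We have $\sigma\ge0$ by monotonicity, and $\beta\ge0$ by (K1).

We first replace the even-indexed $e_c$ by a monotone subadditive function below them. For even $k\ge0$, a *cover* of $k$ is a finite list of even numbers in $[2,N]$, called *pieces*, with sum at least $k$. A piece $c$ costs $e_c\ge0$. Let $d(k)$ be the smaller of $\beta$ and the least total cost of a cover of $k$.

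Clearly $d(0)=0$, the function $d$ is nondecreasing, and $d(k)\le e_k$ for $k\le N$. It is subadditive, because covers can be concatenated. By monotonicity of $x$ and (K2), every piece costs $e_c\ge e_{c-1}-\sigma\ge\beta-\sigma$. Thus

$$\beta-\sigma\le d(k)\le\beta\qquad(k\ge2).$$

Define

$$g_i=\begin{cases}\beta/2-\min\{d(i-1),\sigma\}& i\text{ odd},\\ d(i)-\beta/2& i\text{ even}.\end{cases}\tag{13}$$

All the $g_i$ lie in $[\beta/2-\sigma,\ \beta/2]$, and $g_1=\beta/2$. For odd $i$ and even $j$,

$$g_i+g_j=\max\{d(j)-d(i-1),\ d(j)-\sigma\}.\tag{14}$$

If $j=i\pm1$, the first term is nonnegative. So $g$ is $\sigma$-admissible.

*Odd $a$.* We have $m_a=\beta$, attained by the route $1,2,1,\dots,1$. Hence $m_a\le e_a$ by (K2).

*Even $a$.* A route with $a$ terms has an odd end $i$ and an even end $j\le(i-1)+a$. So $d(j)-d(i-1)\le d(a)$. Also $d(j)-\sigma\le\beta-\sigma\le d(a)$. By (14), $m_a\le d(a)$, and the route $1,2,\dots,a$ attains this value. Hence $m_a=d(a)\le e_a$.

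It remains to show that $d(l)=\beta$ when $l$ is even. Take a cover of $l$. If two pieces have $b+c<l$, merge them into one. This does not increase the cost, since (K3) at the index $b+c$ gives $x_b+x_c\ge x_{b+c}$. When no merge is possible, either there is a single piece, or some two pieces already cover $l$. In both cases the cost is at least $\beta$ by (K3), where we take $c=0$ for a single piece. ∎

**Corollary 7.** *Every $x\in K$ is within distance $4N$ of $S^\circ$. Every $x\in\mathbb R^N$ with $\tilde x\in K$ is within distance $4N$ of $S$.*

*Proof.* Let $x\in K$. For each $l=2,\dots,N$, Lemmas 5 and 6 give a graph $G_l$ without isolated vertices such that

$$Q_a(G_l)\le2^{x_a+3N}\quad(1\le a\le N),\qquad Q_l(G_l)\ge2^{x_l-N}.$$

For $l=2$ we have $\sigma=x_2-x_1$, so $m_1=e_2=e_1$. Hence also $Q_1(G_2)\ge2^{x_1-N}$. The disjoint union $G$ of $G_2,\dots,G_N$ therefore satisfies

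$$2^{x_a-N}\le Q_a(G)\le N2^{x_a+3N}\le 2^{x_a+4N}\qquad(1\le a\le N).$$

If only $\tilde x\in K$, apply this construction to $\tilde x$ and add $\lceil2^{x_1}\rceil$ isolated vertices as an $N$th part. Since $x_1\ge\tilde x_1\ge0$, this part has between $2^{x_1}$ and $2^{x_1+1}$ vertices, so the same bounds hold. ∎

## 5. Proofs of the theorems

We first account for isolated vertices by two observations.

**(i) $S\subseteq\pi(C)$.** Let $x_a=\log Q_a(G)$ for $a\le 2N$. Deleting the isolated vertices of $G$ changes only the first coordinate. By Lemma 3 it gives a vector $x'\in C^\circ$ with $x'_1\le\min\{x_1,x_2\}$. Raising the first coordinate preserves (1)–(6). Raising it to $x_1$ shows that $x$ satisfies (1)–(6). Raising it to $x_2$ turns instances of (2), (5) and (1) into (7), (8) and (9).

**(ii) If $x\in C$, then $\tilde x\in C^\circ$.** We need only check that the instances of (1)–(6) involving $x_1$ remain true with $x_2$ in its place. They become (9), (7), (8) and the two inequalities

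$$x_4\ge x_2,\qquad x_4+2x_2\ge2x_3.$$

These two follow from $2x_2\ge x_4\ge x_3\ge x_2$, which holds by (4), (3) and (9).

*Proof of Theorem 2.* Lemmas 3 and 4, together with (i) and (ii), give

$$S^\circ\subseteq\pi(C^\circ)\subseteq K,\qquad S\subseteq\pi(C)\subseteq\{x:\tilde x\in K\}.$$

Corollary 7 now proves (a).

For (b), let $\tilde x\in K$. Applying Corollary 7 to $tx$ shows that $x$ is within $4N/t$ of $S/t\subseteq\pi(C)$, for every $t>0$. The cone $\pi(C)$ is polyhedral, hence closed, so $x\in\pi(C)$. The same argument gives $K\subseteq\pi(C^\circ)$. ∎

*Proof of Theorem 1.* By Theorem 2(a), the set $S/t$ lies in $\pi(C)$ and comes within $4N/t$ of each of its points. So $S/t\to\pi(C)$ as $t\to\infty$.

It follows that a linear form in $x_1,\dots,x_N$ is nonnegative on $S$ if and only if it is nonnegative on $C$. By Farkas' lemma, this happens if and only if it is a nonnegative combination of the forms defining $C$. The argument for $S^\circ$ and $C^\circ$ is identical. ∎

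## 6. Correspondence with the statements in [2]

Numbering refers to the arXiv version of [2].

**Theorem 1.6** there is the case $N=2n+2$, with $y_i=x_{i+1}$. Our (1)–(9) are its (5.1)–(5.9). Two misprints need correcting.

* The coefficient of $y_1$ in the eighth family is $2$, as in (5.8). The introduction prints $1$.
* The range $u<v-1$ in the fifth family must be $u\le v-1$, which is the range used in Lemmas 5.3 and 5.6 there. With the printed range, the vector with $x_4=9$ and $x_a=2a+2$ for $a\ne4$ would lie in $C$. It violates the Blakley–Roy inequality $2x_1+x_4\ge3x_2$.

**Theorem 1.3** there concerns graphs without isolated vertices and lists five families of inequalities. They are the two cases of (12), inequality (11), monotonicity, and $Q_{a+b}\le Q_aQ_b$. The last is printed with its direction reversed. Inequality (11) is printed with a general odd $b$ in place of $a+2$, which fails for large complete graphs when $b>a+2$.

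All five families were proved above, and they contain the inequalities defining $C^\circ$. So they generate every valid pure binomial inequality in $Q_1,\dots,Q_N$, using only paths with at most $2N$ vertices, as that theorem asserts.

## References

1. G. R. Blakley and P. Roy, *A Hölder type inequality for symmetric matrices with nonnegative entries*, Proc. Amer. Math. Soc. 16 (1965), 1244–1245.
2. G. Blekherman and A. Raymond, *A path forward: Tropicalization in extremal combinatorics*, Adv. Math. 407 (2022), 108561; arXiv:2108.06377.
3. G. Blekherman and A. Raymond, *A new proof of the Erdős–Simonovits conjecture on walks*, Graphs Combin. 39 (2023), article 53; arXiv:2009.10845.
4. A. Dress and I. Gutman, *The number of walks in a graph*, Appl. Math. Lett. 16 (2003), 797–801.
5. P. Erdős and M. Simonovits, *Compactness results in extremal graph theory*, Combinatorica 2 (1982), no. 3.
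6. S. Kopparty and B. Rossman, *The homomorphism domination exponent*, European J. Combin. 32 (2011), 1097–1114.
7. M. Sağlam, *Near log-convexity of measured heat in (discrete) time and consequences*, Proc. FOCS 2018, 967–978; arXiv:1808.06717.
8. C. Wilson, *A general inequality for walks in graphs*, arXiv:2609.11846 (2026).
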